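\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\mcw}{\mathrm{mcw}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dS}{$d$-\textsc{Scattered Set}}

\title{$d$-Scattered Set Parameterized by Clique-width and Multi-clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \dS\ problem asks for $k$ vertices of a graph whose pairwise distances are all at least $d$. Katsikarelis, Lampis and Paschos solved it in time $O^*(d^{\tw})$, where $\tw$ is the treewidth, and asked for a tight bound in terms of the clique-width $\cw$. We answer this question through a parameter that subsumes both widths. We obtain:
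\begin{itemize}
\item For every $d\ge2$, an algorithm that counts the solutions of each size in time $O^*(d^{\mcw})$, given an expression of multi-clique-width $\mcw$. As $\mcw\le\min\{\cw,\tw+2\}$, this contains the treewidth bound and also gives time $O^*(d^{\cw})$. By a known lower bound for pathwidth, the base $d$ is optimal under the Primal Pathwidth SETH.
\item A generalization of fast subset convolution, on which the algorithm rests. It sums over the pairs of sets that have a given union and no edge between them in an arbitrary conflict graph. It works on every union-closed family, at a cost proportional to the size of the family, up to polynomial factors.
\end{itemize}
For large $d$ we also give an \emph{FPT approximation scheme}. In time $O^*((\mcw/\epsilon)^{O(\mcw)})$ it finds a $d/(1+\epsilon)$-scattered set that is at least as large as every $d$-scattered set.
\end{abstract}

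\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a graph with positive integer edge lengths. A set $S\subseteq V$ is \emph{$d$-scattered} if every two of its vertices are at distance at least $d$, and \dS\ is the problem of deciding whether such a set of size $k$ exists. We call the graph \emph{unweighted} if all lengths are $1$. On unweighted graphs the case $d=2$ is \textsc{Independent Set}.

Since the problem is hard in general, it is natural to measure its complexity by the structure of the input. For treewidth the answer is known: Katsikarelis, Lampis and Paschos \cite{KLP22} gave an $O^*(d^{\tw})$-time algorithm together with a matching conditional lower bound. Treewidth is small only on sparse graphs, however, and they left open the corresponding question for clique-width, which can be small on dense graphs too. It is not clear in advance that the base should remain $d$. For the companion problem of distance-$r$ domination, it grows from $2r+1$ for treewidth \cite{BL16} to $3r+1$ for clique-width \cite{KLP19}.

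\paragraph{Our contribution:} We show that the base does remain $d$, and that this is true even for \emph{multi-clique-width} \cite{Furer17}. This parameter is at most $\min\{\cw,\tw+2\}$ and can be exponentially smaller than $\cw$. Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) is a deterministic algorithm that, given an expression with $w$ labels for an unweighted graph, counts the $d$-scattered sets of every size in time $O^*(d^w)$. The hidden polynomial does not depend on $d$. Edge lengths and vertex weights are also allowed, at an extra cost polynomial in $d$ and in the total weight.

We begin in Section~\ref{sec:lb} by recording that no $O^*((d-\epsilon)^{\cw})$-time algorithm exists under the Primal Pathwidth SETH. This is a direct consequence of a theorem of Lampis \cite{Lampis25}; the new part of the tight bound is the algorithm.

The natural table has $d^w$ entries, since it stores a truncated distance from the partial solution to each label class. The difficulty lies in combining two tables. In a tree decomposition, a short path between two partial solutions passes through one vertex of the bag, so conflicts can be tested one coordinate at a time. In a clique-width expression, such a path may leave one side through a class $i$ and enter the other through a different class $j$. Conflicts therefore couple the coordinates in a pattern that depends on the input graph. Coordinate-wise transforms do not apply directly, and trying all pairs of entries costs $d^{2w}$.

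In Section~\ref{sec:conv} we remove this obstacle for an \emph{arbitrary} pattern of conflicts. We view states as vertex sets of a conflict graph and order them by the relation ``is a union of connected components of''. We show that the zeta transform of this order can be computed and inverted quickly, and that the conflicts it misses are detected by counting edges. Section~\ref{sec:dp} then builds the dynamic programming algorithm on this convolution.

When $d$ is unbounded the problem is W[1]-hard already for treewidth \cite{KLP22}. In Section~\ref{sec:approx} we therefore relax the distance, and extend the FPT approximation scheme (FPT-AS) of \cite{KLP22} from treewidth to multi-clique-width. Table~\ref{tab:results} compares our exact bounds with earlier ones.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\toprule
Parameter & Earlier algorithms & Corollary~\ref{cor:main}\\
\midrule
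$\tw$ & $O^*(d^{\tw})$ \cite{KLP22} & recovered\\
$\cw$ & single-exponential for fixed $d$, base unspecified \cite{BDJ23} & $O^*(d^{\cw})$\\
$\mcw$ & $O^*(2^{\mcw})$ for $d=2$ \cite{Furer17} & $O^*(d^{\mcw})$\\
\bottomrule
\end{tabular}
\caption{Exact algorithms for unweighted \dS, given a decomposition or expression of the stated width. The base $d$ is optimal in every row under the Primal Pathwidth SETH.}
\label{tab:results}
\end{table}

\paragraph{Related work:} The closest earlier result is the treewidth algorithm of \cite{KLP22}. Lampis \cite{Lampis25} later proved that improving its base for pathwidth is equivalent to refuting the Primal Pathwidth SETH. Hartmann and Marx \cite{HM26} determined the optimal base, again for treewidth, on subdivided graphs and for a continuous version of the problem. For dense graphs, the problem is covered by general frameworks based on logic \cite{CMR00,BDJ23} and on mim-width \cite{JKST19}. These do not determine the base of the exponential, and we know of no earlier optimal algorithm for clique-width with $d\ge3$. Metric extensions of monadic second-order logic that express the problem are studied in \cite{COS26}.

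Expressions with several labels per vertex appear in the work of Courcelle and Twigg \cite{CT10}. We use the formulation of F\"urer \cite{Furer17}, who proved our main bound for $d=2$. Which other bounds carry over from clique-width to multi-clique-width is investigated in \cite{CK23,BCK26}.

Our convolution uses two known ideas. One is the rank variable of fast subset convolution \cite{BHKK07}. The other is the element-by-element zeta transform of Bj\"orklund et al.\ \cite{BHKKNP15} for lattices with few irreducibles (see \cite{KKW16} for other posets). What we add is the component order, which depends on the conflict graph, and the use of the number of edges as the rank. Earlier fast joins for width parameters, such as \cite{RBR09,KLP22,HK23,BK25}, treat operations that act separately on each bag vertex or label. Our approximation scheme follows the strategy of rounding on a decomposition of logarithmic depth from \cite{Lampis14,KLP19,KLP22}, with balancing in the manner of \cite{BH98,CT10}.

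\section{Definitions and Preliminaries}\label{sec:prelim}

We write $[a]=\{1,\dots,a\}$ and $n=|V|$, and $O^*(\cdot)$ hides factors polynomial in the input size. Graphs are undirected. For vertex sets $A,B$ of a graph $H$, let $\dist_H(A,B)$ be the length of a shortest path from $A$ to $B$, or $\infty$ if there is none. Without a subscript, $\dist$ refers to the input graph $G$. We identify a vertex with the set containing it. We also need
\[
\far(A,B)=\max\{\dist(p,q): p\in A,\ q\in B\},
\]
which we take to be $\infty$ if $A$ or $B$ is empty. For tree decompositions, path decompositions and their nice forms we refer to \cite{CyganBook}.

A \emph{$w$-expression} is a rooted tree in which every node $t$ defines a graph $G_t$ on a vertex set $V_t$, together with \emph{classes} $L^t_1,\dots,L^t_w\subseteq V_t$. Classes may overlap and may be empty. We say that the vertices of $L^t_i$ have \emph{label} $i$. There are four types of nodes:
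\begin{enumerate}[a)]
\item A \emph{leaf} creates one new vertex with an arbitrary set of labels.
\item A \emph{relabel} node $\rho(i,J)$, with $J\subseteq[w]$, has one child. Every vertex with label $i$ loses this label and then receives all labels in $J$.
\item A \emph{join} node $\eta(i,j,\ell)$, with $\ell\ge1$ an integer, has one child. It adds an edge of length $\ell$ between every vertex with label $i$ and every other vertex with label $j$. Parallel edges are kept.
\item A \emph{union} node has two children $t_1,t_2$. The graph $G_t$ is the disjoint union of $G_{t_1}$ and $G_{t_2}$, and $L^t_i=L^{t_1}_i\cup L^{t_2}_i$.
\end{enumerate}
The expression generates the graph $G$ defined at its root. We assume that every label is used, so that $w$ is at most the input size.

Requiring that every join has $\ell=1$ and acts on disjoint classes gives F\"urer's expressions, and the least number of labels they need is the multi-clique-width $\mcw(G)$. Requiring in addition that every vertex always has exactly one label gives \emph{clique-width expressions} and $\cw(G)$ \cite{CO00}. We have $\mcw\le\cw$ and $\mcw\le\tw+2$, and there are graphs with $\cw\ge2^{\lfloor\mcw/2\rfloor-2}$ \cite{Furer17}. To cover edge-weighted graphs of bounded treewidth, we adapt F\"urer's proof of the second inequality.

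\begin{lemma}\label{lem:tw}
Given a simple edge-weighted graph $G$ and a tree decomposition of width $\tw$, one can compute in polynomial time a $(\tw+3)$-expression for a graph $G'$ with $V(G')\supseteq V$, in which the distances between vertices of $V$ are the same as in $G$. If $G$ is unweighted, then $G'=G$.
\end{lemma}
\begin{proof}
Make the decomposition nice, with empty bags at the root and the leaves. Working from the root down, choose $c:V\to[\tw+1]$ that is injective on every bag. For each edge $vu$, one endpoint, say $v$, is forgotten while the other is still in the bag. If the edge has length $\ell\ge2$, replace it by a path $v,z_{vu},u$ with lengths $\ell-1$ and $1$. This defines $G'$.

We build the expression bottom-up. At each node, we will have generated the subgraph of $G'$ induced by the vertices $v$ forgotten so far and their vertices $z_{vu}$. For every $u$ in the bag, class $c(u)$ will consist of the neighbors of $u$ in this subgraph, all of which are attached to $u$ by edges of length $1$. All other classes will be empty.

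Leaves and introduce nodes require no action. At a node with two children we take the union of their expressions, omitting empty ones. When $v$ is forgotten we use two spare labels $a,b$. Add $v$ with label $a$, and apply $\eta(a,c(v),1)$ and $\rho(c(v),\emptyset)$. Next consider each edge $vu$ of $G$ with $u$ in the bag, and let $\ell$ be its length. If $\ell=1$, apply $\rho(a,\{a,c(u)\})$. Otherwise add $z_{vu}$ with label $b$, and apply $\eta(a,b,\ell-1)$ and $\rho(b,\{c(u)\})$. Finally apply $\rho(a,\emptyset)$. This maintains the invariant, which at the root says that we have generated $G'$.
\end{proof}

The following property of expressions is the basis of both of our algorithms.

\begin{lemma}\label{lem:future}
Let $t$ be a node, and let $pq$ be an edge of $G$ of length $\ell$ that is not an edge of $G_t$, with $p\in V_t$.
\begin{enumerate}[(a)]
\item There is a label $i$ with $p\in L^t_i$ and $\far(L^t_i,q)\le\ell$.
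\item If also $q\in V_t$, there are labels $i,j$ with $p\in L^t_i$, $q\in L^t_j$ and $\far(L^t_i,L^t_j)\le\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every ancestor $r$ of $t$ and every label $a$, the set $L^r_a\cap V_t$ is a union of classes of $t$. Indeed, this holds for $r=t$ and each type of node preserves it.

The join node $r$ that creates the edge lies above the leaf of $p$ and outside the subtree of $t$, so it is an ancestor of $t$. Let $L^r_a\ni p$ and $L^r_b\ni q$ be the classes it joins. Then $\far(L^r_a,L^r_b)\le\ell$. By the first paragraph, there is an $i$ with $p\in L^t_i\subseteq L^r_a$. If $q\in V_t$, there is also a $j$ with $q\in L^t_j\subseteq L^r_b$. Both claims follow.
\end{proof}

The \emph{Primal Pathwidth SETH} (pw-SETH) \cite{Lampis25} asserts that there is no $\epsilon>0$ for which \textsc{3-SAT} can be solved in time $O^*((2-\epsilon)^{\pw})$, given a path decomposition of width $\pw$ of the primal graph of the formula. The lower bound of \cite{KLP22} was stated under the SETH for clauses of bounded size. That hypothesis falls with the recently announced refutations of the ETH (see \cite{AfterETH}), so we do not use it. The pw-SETH follows from the SETH for clauses of unrestricted size \cite{Lampis25}, which is not known to be affected \cite{AfterETH}. Our algorithms need no hypothesis.

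\section{Clique-width: pw-SETH Lower Bound}\label{sec:lb}

We first fix the running time to aim for. We use the following result.

\begin{theorem}[Lampis {\cite[Section 5.2]{Lampis25}}]\label{thm:lampis}
Fix $d\ge2$. The pw-SETH is false if and only if, for some $\epsilon>0$, unweighted \dS\ can be solved in time $O^*((d-\epsilon)^{\pw})$ given a path decomposition of width $\pw$.
\end{theorem}

It transfers to clique-width by a standard construction.

\begin{corollary}\label{cor:lb}
Fix $d\ge2$ and $\epsilon>0$. If unweighted \dS\ can be solved in time $O^*((d-\epsilon)^w)$ given a clique-width expression with $w$ labels, then the pw-SETH is false.
\end{corollary}
\begin{proof}
Sweep a nice path decomposition of width $\pw$, keeping a private label from $[\pw+1]$ for each vertex of the current bag. An introduced vertex is created with a free label and joined to its neighbors in the bag. A forgotten vertex is relabeled to $\pw+2$, a label that is never joined. The result is a clique-width expression with $\pw+2$ labels, so the assumed algorithm runs in time $O^*((d-\epsilon)^{\pw})$ and Theorem~\ref{thm:lampis} applies.
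\end{proof}

\section{Union-closed Families: Fast Convolution}\label{sec:conv}

This section is independent of expressions and distances. Let $\Gamma$ be a graph on the vertex set $U=[N]$, with loops allowed and without parallel edges. Let $B_1,\dots,B_m\subseteq U$, and let $\F$ be the family of all unions of these \emph{generators}, including $\emptyset$. We write $X\perp Y$ if there are no $x\in X$ and $y\in Y$ such that $xy$ is an edge of $\Gamma$. In particular, $X$ and $Y$ may then share vertices, but not a vertex with a loop.

Given a commutative ring $R$ and $f,g:\F\to R$, we want to compute, for all $Z\in\F$,
\begin{equation}\label{eq:star}
(f\star_\Gamma g)(Z)=\sum_{\substack{X,Y\in\F\\ X\cup Y=Z,\ X\perp Y}}f(X)\,g(Y).
\end{equation}
If $\F=2^U$ and the edges of $\Gamma$ are exactly the $N$ loops, this is subset convolution. If $\Gamma$ has no edges, it is the union product on $\F$. The sets $X$ and $Y$ need not be independent in $\Gamma$, and this will be essential in our application.

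\paragraph{Component order:} For $X,Z\subseteq U$, write $X\preceq Z$ if $X\subseteq Z$ and $\Gamma$ has no edge between $X$ and $Z\setminus X$. Equivalently, $X$ is a union of connected components of $\Gamma[Z]$. Three properties follow directly from the definition:
\begin{enumerate}[(P1)]
\item If $X\preceq Y$ and $Y\preceq Z$, then $X\preceq Z$.
\item If $X\subseteq Y\subseteq Z$ and $X\preceq Z$, then $X\preceq Y$.
\item If $X\preceq Z$ and $Y\preceq Z$, then $X\cup Y\preceq Z$.
\end{enumerate}
Let $e(X)$ be the number of edges of $\Gamma[X]$, loops included.

\begin{lemma}\label{lem:rank}
Let $Z=X\cup Y$. Then $X\perp Y$ if and only if $X\preceq Z$, $Y\preceq Z$ and $e(X)+e(Y)=e(Z)$.
\end{lemma}
\begin{proof}
Since $Z\setminus X\subseteq Y$ and $Z\setminus Y\subseteq X$, the relation $X\perp Y$ implies $X,Y\preceq Z$. So assume $X,Y\preceq Z$; we show that $X\perp Y$ is then equivalent to the equation.

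An edge of $\Gamma[Z]$ with one endpoint in $X$ has both endpoints in $X$, and the same holds for $Y$. This has two consequences. First, every edge of $\Gamma[Z]$ lies inside $X$ or inside $Y$, so $e(X)+e(Y)=e(Z)+e(X\cap Y)$. Second, the edges $xy$ with $x\in X$ and $y\in Y$ are exactly those inside $X\cap Y$, so $X\perp Y$ if and only if $e(X\cap Y)=0$.
\end{proof}

\paragraph{Zeta transform:} For $f:\F\to R$ and $Z\in\F$, define
\[
(\zeta f)(Z)=\sum_{X\in\F,\ X\preceq Z}f(X).
\]
We compute $\zeta f$ one element of $U$ at a time. Deleting a component from a member of $\F$ may produce a set outside $\F$, and the next lemma provides the right replacement.

\begin{lemma}\label{lem:delete}
Let $Z\in\F$ and $j\in Z$. Among the sets $X\in\F$ with $X\preceq Z$ and $j\notin X$, there is one, denoted by $Z^{-j}$, that contains all the others. It can be computed in time $(N+m)^{O(1)}$.
\end{lemma}
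\begin{proof}
Call such a set $X$ \emph{admissible}. Start with $A=Z\setminus\{j\}$, and repeat the following two steps until neither changes $A$:
\begin{enumerate}[1)]
\item replace $A$ by the union of the generators contained in $A$;
\item delete from $A$ all vertices that have a neighbor in $Z\setminus A$.
\end{enumerate}
As $A$ only shrinks, there are at most $N+1$ rounds. Every admissible $X$ remains a subset of $A$. In step 1 this is because $X$ is a union of generators. In step 2 it is because $Z\setminus A\subseteq Z\setminus X$ and $X\preceq Z$. At the end $A\in\F$, $A\preceq Z$ and $j\notin A$, so $A$ is itself admissible.
\end{proof}

\begin{lemma}\label{lem:zeta}
The map $\zeta$ is invertible. Both $\zeta$ and its inverse can be evaluated with at most $N|\F|$ additions or subtractions in $R$, and $|\F|\,(N+m)^{O(1)}$ further time.
\end{lemma}
\begin{proof}
List $\F$ by starting from $\emptyset$ and repeatedly adding a generator to a set already found, storing the sets in a trie. For $0\le j\le N$ and $Z\in\F$, let
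\[
f_j(Z)=\sum\{f(X): X\in\F,\ X\preceq Z,\ Z\setminus X\subseteq[j]\}.
\]
Then $f_0=f$ and $f_N=\zeta f$. We claim that, for $j\ge1$,
\begin{equation}\label{eq:rec}
f_j(Z)=
\begin{cases}
f_{j-1}(Z)+f_{j-1}(Z^{-j}), & \text{if $j\in Z$ and $Z\setminus Z^{-j}\subseteq[j]$;}\\
f_{j-1}(Z), & \text{otherwise.}
\end{cases}
\end{equation}
The sets $X$ that contribute to $f_j(Z)$ and have $j\notin Z\setminus X$ are exactly those that contribute to $f_{j-1}(Z)$. Call the other contributing sets \emph{new}. If $X$ is new, then $j\in Z\setminus X$, so $X\subseteq Z^{-j}$ by Lemma~\ref{lem:delete}, and hence $Z\setminus Z^{-j}\subseteq Z\setminus X\subseteq[j]$. Thus there are no new sets in the second case of~\eqref{eq:rec}.

Consider the first case. A new set $X$ satisfies $X\preceq Z^{-j}$ by (P2), and $Z^{-j}\setminus X\subseteq[j-1]$ because $j\notin Z^{-j}$. So it contributes to $f_{j-1}(Z^{-j})$. Conversely, let $X$ contribute to $f_{j-1}(Z^{-j})$. Then $X\preceq Z$ by (P1), $j\notin X$, and
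\[
Z\setminus X=(Z\setminus Z^{-j})\cup(Z^{-j}\setminus X)\subseteq[j],
\]
so $X$ is new. This proves~\eqref{eq:rec}, which computes $\zeta f$ within the stated bounds.

Finally, $j\notin Z^{-j}$ gives $f_{j-1}(Z^{-j})=f_j(Z^{-j})$. Therefore $f_{j-1}(Z)=f_j(Z)-f_j(Z^{-j})$ in the first case of~\eqref{eq:rec}, and $f_{j-1}(Z)=f_j(Z)$ in the second. Each of the $N$ steps can thus be reversed at the same cost.
\end{proof}

\begin{theorem}\label{thm:conv}
Given $\Gamma$, the generators $B_1,\dots,B_m$ and $f,g:\F\to R$, all values of $f\star_\Gamma g$ can be computed with $O(N^4|\F|)$ ring operations and $|\F|\,(N+m)^{O(1)}$ further time.
\end{theorem}
\begin{proof}
We work in the polynomial ring $R[\xi]$. Set $\hat f(X)=f(X)\,\xi^{e(X)}$ and $\hat g(Y)=g(Y)\,\xi^{e(Y)}$, and define
\[
h(W)=\sum_{\substack{X,Y\in\F,\ X\cup Y=W\\ X\preceq W,\ Y\preceq W}}\hat f(X)\,\hat g(Y)\qquad(W\in\F).
\]
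By Lemma~\ref{lem:rank}, $(f\star_\Gamma g)(W)$ is the coefficient of $\xi^{e(W)}$ in $h(W)$, so it suffices to compute $h$.

Let $X,Y,Z\in\F$ and $W=X\cup Y$, which also belongs to $\F$. If $X,Y\preceq Z$, then $W\preceq Z$ by (P3) and $X,Y\preceq W$ by (P2). The converse holds by (P1). Grouping the pairs $(X,Y)$ by their union, we get
\[
(\zeta\hat f)(Z)\cdot(\zeta\hat g)(Z)=\sum_{\substack{X,Y\in\F\\ X,Y\preceq Z}}\hat f(X)\,\hat g(Y)=\sum_{W\in\F,\ W\preceq Z}h(W)=(\zeta h)(Z).
\]
Hence $h$ is obtained by two transforms, $|\F|$ multiplications of polynomials and one inverse transform. All polynomials have degree $O(N^2)$, and the bounds follow from Lemma~\ref{lem:zeta}.
\end{proof}

\section{Multi-clique-width: Dynamic Programming Algorithm}\label{sec:dp}

We are now given a $w$-expression for $G$, an integer $d\ge2$, and an element $a_v$ of a commutative ring $R$ for each vertex $v$. Writing $a(S)=\prod_{v\in S}a_v$, we compute the sum of $a(S)$ over all $d$-scattered sets $S$. All distances in $G$ and in the graphs $G_t$ are computed beforehand, in polynomial time.

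\paragraph{Table description:} The \emph{state} of a set $S\subseteq V_t$ at node $t$ is the vector $\st_t(S)\in\{0,\dots,d-1\}^w$ with
\[
\st_t(S)_i=\min\{d-1,\ \dist_{G_t}(S,L^t_i)\}.
\]
For each of the $d^w$ vectors $x$, the table of $t$ is to hold
\begin{equation}\label{eq:table}
D_t[x]=\sum\{a(S): S\subseteq V_t,\ \text{$S$ is $d$-scattered in $G$},\ \st_t(S)=x\}.
\end{equation}
States are measured in the current graph $G_t$, whereas being scattered refers to the final graph $G$. The distinction matters. Suppose that $d=4$ and that two classes, both at distance $1$ from $S$, are later joined by edges of length $1$. This is harmless if a single vertex of $S$ is responsible for both distances, and it creates a conflict if two different vertices are. The state cannot tell these cases apart. We therefore test each pair of selected vertices at the union node where they first meet, taking all future edges into account.

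\paragraph{Leaf node $t$ creating $v$:} Start with an all-zero table. Add $1$ to the entry of $(d-1,\dots,d-1)$, the state of $\emptyset$. Add $a_v$ to the entry of the vector that is $0$ on the labels of $v$ and $d-1$ elsewhere.

\paragraph{Relabel node $t=\rho(i,J)$ with child $t'$:} For a vector $x$ and $h\in[w]$, let
\[
\varphi_t(x)_h=\min\bigl(\{d-1\}\cup\{x_h:\text{if }h\ne i\}\cup\{x_i:\text{if }h\in J\}\bigr).
\]
We set
\begin{equation}\label{eq:unary}
D_t[x']=\sum_{x:\ \varphi_t(x)=x'}D_{t'}[x].
\end{equation}

\paragraph{Join node $t=\eta(i,j,\ell)$ with child $t'$:} We use~\eqref{eq:unary} again, now with
\[
\varphi_t(x)_h=\min\bigl\{x_h,\ \ x_i+\ell+\dist_{G_t}(L^t_j,L^t_h),\ \ x_j+\ell+\dist_{G_t}(L^t_i,L^t_h)\bigr\}.
\]

\paragraph{Union node $t$ with children $t_1,t_2$:} Let $U=[w]\times\{0,\dots,d-2\}$, and encode a vector $x$ by the set
\[
\langle x\rangle=\{(i,s)\in U: x_i\le s\}.
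\]
This is a bijection from the $d^w$ vectors onto the family $\F$ of unions of the $w(d-1)$ generators $\{(i,s),(i,s+1),\dots,(i,d-2)\}$. It turns the coordinate-wise minimum into union. Define the \emph{conflict graph} $\Gamma_t$ on $U$ by making $(i,s)$ and $(j,s')$ adjacent, with a loop if they coincide, exactly when
\[
s+\far(L^t_i,L^t_j)+s'<d.
\]
Viewing tables as functions on $\F$, we set
\[
D_t=D_{t_1}\star_{\Gamma_t}D_{t_2}.
\]

The next two lemmas justify these rules.

\begin{lemma}\label{lem:unary}
If $t$ is a relabel or join node with child $t'$, then $\st_t(S)=\varphi_t(\st_{t'}(S))$ for every $S\subseteq V_t$.
\end{lemma}
\begin{proof}
At a relabel node the graph does not change. The class $L^t_h$ is the union of $L^{t'}_h$ (if $h\ne i$) and $L^{t'}_i$ (if $h\in J$), which gives the formula.

At a join node the classes do not change, so we drop their superscripts. Let $y_h=\dist_{G_{t'}}(S,L_h)$. We claim that
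\begin{equation}\label{eq:join}
\dist_{G_t}(S,L_h)=\min\bigl\{y_h,\ y_i+\ell+\dist_{G_t}(L_j,L_h),\ y_j+\ell+\dist_{G_t}(L_i,L_h)\bigr\}.
\end{equation}
The left side is at most $y_h$. If the second term is finite, take $p\in L_i$ at distance $y_i$ from $S$ in $G_{t'}$, and $q\in L_j$ nearest to $L_h$ in $G_t$. Either $p=q$ or $pq$ is an edge of length $\ell$, so the left side is at most the second term. The third term is symmetric.

Conversely, consider a shortest path from $S$ to $L_h$ in $G_t$. If it uses no new edge, its length is at least $y_h$. Otherwise its first new edge goes from $L_i$ to $L_j$ or from $L_j$ to $L_i$. Splitting the path at this edge shows that its length is at least the second or the third term, respectively. This proves~\eqref{eq:join}.

Now truncate both sides of~\eqref{eq:join} at $d-1$. The first term becomes $\st_{t'}(S)_h\le d-1$. Replacing $y_i$ by $\min\{d-1,y_i\}$ changes the second term only if that term is at least $d$ both before and after, so the minimum is unaffected. The same holds for $y_j$.
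\end{proof}

\begin{lemma}\label{lem:conflict}
Let $t$ be a union node with children $t_1,t_2$. Let $S_1\subseteq V_{t_1}$ and $S_2\subseteq V_{t_2}$, and put $X=\langle\st_{t_1}(S_1)\rangle$ and $Y=\langle\st_{t_2}(S_2)\rangle$. Then:
\begin{enumerate}[(a)]
\item $\langle\st_t(S_1\cup S_2)\rangle=X\cup Y$;
\item $\dist(S_1,S_2)\ge d$ if and only if $X\perp Y$ in $\Gamma_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because every path of $G_t$ lies in $G_{t_1}$ or in $G_{t_2}$.

For (b), first let $(i,s)\in X$ and $(j,s')\in Y$ be adjacent. As $s,s'\le d-2$, some $p\in L^t_i$ is within distance $s$ of $S_1$, and some $q\in L^t_j$ is within distance $s'$ of $S_2$. Hence $\dist(S_1,S_2)\le s+\far(L^t_i,L^t_j)+s'<d$.

Conversely, let $Q$ be a path of $G$ from $S_1$ to $S_2$ of length less than $d$. Since $G_t$ has no edge between $V_{t_1}$ and $V_{t_2}$, the path uses an edge that is not in $G_t$. Let $pp^+$ be the first such edge and $q^-q$ the last, both written in the direction of $Q$. The vertices $p$ and $q$ cut $Q$ into three parts, of lengths $s$, $\lambda$ and $s'$ in this order. The first part lies in $G_{t_1}$ and the last in $G_{t_2}$. As $\lambda\ge1$ and $s+\lambda+s'<d$, we have $s,s'\le d-2$.

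We claim that there are labels $i,j$ with $p\in L^t_i$, $q\in L^t_j$ and $\far(L^t_i,L^t_j)\le\lambda$. If the middle part is a single edge, this is Lemma~\ref{lem:future}(b). Otherwise $pp^+$ and $q^-q$ are different edges, of lengths $\ell$ and $\ell'$, say. Lemma~\ref{lem:future}(a), applied to each of them, gives classes $L^t_i\ni p$ and $L^t_j\ni q$ with $\far(L^t_i,p^+)\le\ell$ and $\far(L^t_j,q^-)\le\ell'$. Since $\dist(p^+,q^-)\le\lambda-\ell-\ell'$, the claim follows from the triangle inequality.

Now $p\in L^t_i\cap V_{t_1}=L^{t_1}_i$, so the first part of $Q$ shows that $(i,s)\in X$. Likewise $(j,s')\in Y$. These two elements are adjacent in $\Gamma_t$, because $s+\far(L^t_i,L^t_j)+s'\le s+\lambda+s'<d$.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose we are given a $w$-expression for an edge-weighted graph $G$, an integer $d\ge2$, a set $P\subseteq V$, and vertex weights $\mu:V\to\{0,1,2,\dots\}$ of total $M$. Then the number of $d$-scattered sets $S\subseteq P$ with $\mu(S)=k$ can be computed for all $k$, deterministically, in time
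\[
O^*\bigl(d^{\,w}\,(d+M)^{O(1)}\bigr).
\]
Such a set can be found within the same bound whenever one exists.
\end{theorem}
\begin{proof}
We first show by induction on the expression that the computed tables satisfy~\eqref{eq:table}.
\begin{itemize}
\item At a leaf, the only sets are $\emptyset$ and $\{v\}$, and both are $d$-scattered.
\item At a relabel or join node, $V_t=V_{t'}$. As being $d$-scattered refers to $G$, the two tables count the same sets. By Lemma~\ref{lem:unary}, rule~\eqref{eq:unary} moves each set to its correct entry.
\item At a union node, every $S\subseteq V_t$ splits uniquely into $S_1\subseteq V_{t_1}$ and $S_2\subseteq V_{t_2}$, and $a(S)=a(S_1)a(S_2)$. The set $S$ is $d$-scattered if and only if $S_1$ and $S_2$ are $d$-scattered and $\dist(S_1,S_2)\ge d$. By Lemma~\ref{lem:conflict}, the sum~\eqref{eq:star} counts exactly these pairs, each in the entry of its union.
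\end{itemize}
The sum of the root table is therefore the sum of $a(S)$ over all $d$-scattered sets.

Take $R=(\mathbb{Z}/2^{n+1}\mathbb{Z})[z]/(z^{M+1})$, with $a_v=z^{\mu(v)}$ for $v\in P$ and $a_v=0$ otherwise. The required numbers are at most $2^n$, so the coefficients of the result give them exactly. An operation in $R$ takes time $(n+M)^{O(1)}$. Leaf, relabel and join nodes are handled in one pass over $d^w$ entries. At a union node we apply Theorem~\ref{thm:conv} with $N=m=w(d-1)$ and $|\F|=d^w$, which takes $d^w(dw)^{O(1)}$ operations. This gives the running time.

To find a solution of weight $k$, go through the vertices of $P$ and delete each one from $P$ if a solution still exists without it. At the end $P$ contains a solution, and every vertex of $P$ belongs to every solution contained in $P$. So $P$ itself is a solution.
\end{proof}

\begin{corollary}\label{cor:main}
On unweighted graphs, the $d$-scattered sets of every size can be counted in time $O^*(d^{\mcw})$, $O^*(d^{\cw})$ or $O^*(d^{\tw})$, given an expression or tree decomposition of the corresponding width. This holds even if $d$ is part of the input. On edge-weighted graphs given with a tree decomposition, they can be counted in time $O^*(d^{\tw+O(1)})$.
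\end{corollary}
\begin{proof}
In an unweighted graph all finite distances are less than $n$, so we may assume $d\le\max\{n,2\}$. Factors polynomial in $d$ are then hidden by $O^*$. For expressions, apply Theorem~\ref{thm:main} with $P=V$ and $\mu\equiv1$. For tree decompositions, apply it to the graph $G'$ of Lemma~\ref{lem:tw}, again with $P=V$ and $\mu\equiv1$.
\end{proof}

\section{Multi-clique-width Revisited: FPT-AS}\label{sec:approx}

We now allow $d$, the edge lengths and the non-negative vertex weights $\mu$ to be given in binary. Fix a rational $0<\epsilon\le1/2$, let $d'=d/(1+\epsilon)$, and assume $n\ge2$. The plan is to keep one partial solution for each rounded vector of distances. Rounding errors accumulate along the decomposition, so we first replace the expression by a recursive partition of logarithmic depth.

\paragraph{Pieces:} A \emph{piece} is a non-empty set of the form $V_s$, or of the form $V_s\setminus V_t$ with $t$ a descendant of $s$. We represent it by these nodes.

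\begin{lemma}\label{lem:split}
Every piece $A$ with $|A|\ge2$ can be partitioned, in polynomial time, into at most five pieces of size at most $|A|/2$ each.
\end{lemma}
\begin{proof}
Empty parts are discarded throughout. Suppose first that $A=V_s$. Take a lowest node $t$ in the subtree of $s$ with $|V_t|>|A|/2$. It is not a leaf, and a node with one child has the same vertex set as that child, so $t$ is a union node. If $t_1,t_2$ are its children, the three parts $V_s\setminus V_t$, $V_{t_1}$ and $V_{t_2}$ have size at most $|A|/2$.

Now let $A=V_s\setminus V_t$. Take the lowest node $r$ on the path from $s$ to $t$ with $|V_r\setminus V_t|>|A|/2$. Then $r\ne t$, and $r$ is a union node with one child $r'$ on the path and another child $r''$. The set $A$ is partitioned into $V_s\setminus V_r$, $V_{r'}\setminus V_t$ and $V_{r''}$, and the first two parts have size at most $|A|/2$. If $V_{r''}$ is not a single vertex, split it into at most three parts as in the first case.
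\end{proof}

\begin{lemma}\label{lem:factor}
For every piece $A$, one can compute in polynomial time functions $\alpha_j:A\to[0,\infty]$ and $\beta_j:V\setminus A\to[0,\infty]$, for at most $2w$ indices $j$, such that
\[
\dist(u,v)=\min_j\bigl(\alpha_j(u)+\beta_j(v)\bigr)\qquad\text{for all }u\in A,\ v\notin A.
\]
\end{lemma}
\begin{proof}
For $A=V_s$, take $\alpha_i(u)=\dist_{G_s}(u,L^s_i)$ and $\beta_i(v)=\far(L^s_i,v)$ for $i\in[w]$. Each sum $\alpha_i(u)+\beta_i(v)$ is at least $\dist(u,v)$, by the triangle inequality. If $\dist(u,v)$ is finite, take a shortest path from $u$ to $v$, and apply Lemma~\ref{lem:future}(a) to its first edge that is not in $G_s$. For the resulting label $i$, the sum is at most the length of the path.

For $A=V_s\setminus V_t$, the complement of $A$ consists of $V\setminus V_s$ and $V_t$. The $w$ pairs of functions for $V_s$ give the distances from $A$ to $V\setminus V_s$. The $w$ pairs for $V_t$, with the roles of $\alpha$ and $\beta$ exchanged, give the distances from $A$ to $V_t$. Extend each resulting $\beta_j$ by $\infty$ to the other part of the complement.
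\end{proof}

Applying Lemma~\ref{lem:split} recursively to $V$ gives a tree of fewer than $2n$ pieces. Its leaves are single vertices, and its height is at most $H=\lceil\log_2n\rceil$.

\paragraph{Rounding:} Let $\gamma=(d-d')/(2H)$. For a piece $A$ and a set $T\subseteq A$, put
\[
\bar\alpha_j(T)=\min\bigl\{d,\ \min_{u\in T}\alpha_j(u)\bigr\},\qquad \tau(T,v)=\min\{d,\ \dist(T,v)\}.
\]
The \emph{signature} of $T$ in $A$ is the vector of the integers $\lfloor\bar\alpha_j(T)/\gamma\rfloor$. For $v\notin A$, Lemma~\ref{lem:factor} and $\beta_j\ge0$ give $\tau(T,v)=\min\{d,\ \min_j(\bar\alpha_j(T)+\beta_j(v))\}$. Hence, if $T,T'\subseteq A$ have the same signature, then
\begin{equation}\label{eq:sig}
\tau(T,v)\ge\tau(T',v)-\gamma\qquad\text{for all }v\notin A.
\end{equation}

We compute a list $\mathcal{L}(A)$ of $d'$-scattered subsets of each piece $A$ in the tree. For a single vertex, $\mathcal{L}(\{v\})=\{\emptyset,\{v\}\}$. If $A$ has parts $A_1,\dots,A_q$, form all unions $T_1\cup\dots\cup T_q$ with $T_a\in\mathcal{L}(A_a)$, and discard those that are not $d'$-scattered in $G$. Of the remaining unions, keep one of maximum weight for each signature.

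\begin{lemma}\label{lem:approx}
Let $S$ be $d$-scattered, and let $A$ be a piece whose subtree has height $h$. Then some $T\in\mathcal{L}(A)$ satisfies $\mu(T)\ge\mu(S\cap A)$ and $\tau(T,v)\ge\tau(S\cap A,v)-h\gamma$ for all $v\notin A$.
\end{lemma}
\begin{proof}
For $h=0$ take $T=S\cap A$. Otherwise, let $A_1,\dots,A_q$ be the parts of $A$, let $S_a=S\cap A_a$, and let $T_a\in\mathcal{L}(A_a)$ be given by induction.

Fix $a\ne b$. Every $u\in S_a$ has $\tau(S_b,u)=d$, and so $\tau(T_b,u)\ge d-(h-1)\gamma$. It follows that every $v\in T_b$ has $\tau(S_a,v)\ge d-(h-1)\gamma$, and so
\[
\tau(T_a,v)\ge d-2(h-1)\gamma\ge d'.
\]
Thus $T'=T_1\cup\dots\cup T_q$ is $d'$-scattered. Its weight is at least $\mu(S\cap A)$, and for $v\notin A$ we have
\[
\tau(T',v)=\min_a\tau(T_a,v)\ge\tau(S\cap A,v)-(h-1)\gamma.
\]
The set $T$ kept for the signature of $T'$ is at least as heavy as $T'$, and~\eqref{eq:sig} completes the proof.
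\end{proof}

\begin{theorem}\label{thm:approx}
Given a $w$-expression for an edge-weighted graph $G$, non-negative vertex weights, an integer $d\ge2$ and $0<\epsilon\le1/2$, one can find in time $O^*((w/\epsilon)^{O(w)})$ a $d/(1+\epsilon)$-scattered set whose weight is at least that of every $d$-scattered set.
\end{theorem}
\begin{proof}
Return the heaviest set in $\mathcal{L}(V)$. It is $d'$-scattered by construction, and it has the required weight by Lemma~\ref{lem:approx}.

Since $d/\gamma=2H(1+\epsilon)/\epsilon$, every list has size at most $(d/\gamma+1)^{2w}\le(4H/\epsilon)^{2w}$. Each piece combines at most five lists, so the total time is $O^*((4H/\epsilon)^{10w})$. We finish with the usual case distinction \cite[Lemma 1]{KLP22}. If $w\le\sqrt H$, then $H^{10w}\le2^{10\sqrt H\log_2H}=n^{O(1)}$. Otherwise $H<w^2$, and $H^{10w}\le w^{20w}$.
\end{proof}

The treewidth scheme of \cite{KLP22} is recovered through Lemma~\ref{lem:tw}, by giving the added vertices weight zero and dropping them from the output.

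\section{Conclusion}

We have extended the treewidth algorithms for \dS\ to multi-clique-width, without increasing the base of the exact algorithm. Given an expression with $w$ labels, we have:
\begin{itemize}
\item An exact counting algorithm with running time $O^*(d^w)$ on unweighted graphs. It is optimal under the pw-SETH for every $d\ge2$, which settles the clique-width question of \cite{KLP22}.
\item An approximation scheme with running time $O^*((w/\epsilon)^{O(w)})$, for arbitrary edge lengths and non-negative vertex weights.
\end{itemize}
The exact algorithm depends polynomially on the total vertex weight, because the convolution uses subtraction. It would be interesting to know whether time $O^*(d^w)$ is possible for weights given in binary. We also leave open whether the approximation scheme can be improved to $O^*((1/\epsilon)^{O(w)})$. Finally, Theorem~\ref{thm:conv} makes no assumption on the conflict graph, and it may be useful for other problems in which different labels interact at union nodes.

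\begin{thebibliography}{99}

\bibitem{BCK26} B.~Bergougnoux, V.~Chekan, S.~Kratsch. Tight bounds for some W[1]-hard problems parameterized by multi-clique-width. arXiv:2604.25841, 2026.

\bibitem{BDJ23} B.~Bergougnoux, J.~Dreier, L.~Jaffke. A logic-based algorithmic meta-theorem for mim-width. SODA 2023. arXiv:2202.13335.

\bibitem{BHKK07} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto. Fourier meets M\"obius: fast subset convolution. STOC 2007.

\bibitem{BHKKNP15} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto, J.~Nederlof, P.~Parviainen. Fast zeta transforms for lattices with few irreducibles. \emph{ACM Trans. Algorithms} 12(1), 2015.

\bibitem{BH98} H.~L.~Bodlaender, T.~Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM J. Comput.} 27(6), 1998.

\bibitem{BK25} N.~Bojikian, S.~Kratsch. Tight bounds for feedback vertex set parameterized by clique-width. arXiv:2512.01900, 2025.

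\bibitem{BL16} G.~Borradaile, H.~Le. Optimal dynamic program for $r$-domination problems over tree decompositions. IPEC 2016.

\bibitem{COS26} D.~Chakraborty, S.~Ordyniak, S.~Siebertz. Model checking for metric extensions of monadic second-order logic. arXiv:2610.41974, 2026.

\bibitem{CK23} V.~Chekan, S.~Kratsch. Tight algorithmic applications of clique-width generalizations. MFCS 2023.

\bibitem{CMR00} B.~Courcelle, J.~A.~Makowsky, U.~Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. \emph{Theory Comput. Syst.} 33(2), 2000.

\bibitem{CO00} B.~Courcelle, S.~Olariu. Upper bounds to the clique width of graphs. \emph{Discrete Appl. Math.} 101, 2000.

\bibitem{CT10} B.~Courcelle, A.~Twigg. Constrained-path labellings on graphs of bounded clique-width. \emph{Theory Comput. Syst.} 47(2), 2010.

\bibitem{CyganBook} M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

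\bibitem{Furer17} M.~F\"urer. Multi-clique-width. ITCS 2017. arXiv:1511.04479.

\bibitem{HM26} T.~A.~Hartmann, D.~Marx. Independence and domination on bounded-treewidth graphs: integer, rational, and irrational distances. STACS 2025. Full version: arXiv:2606.04572.

\bibitem{HK23} F.~Hegerfeld, S.~Kratsch. Tight algorithms for connectivity problems parameterized by clique-width. ESA 2023. arXiv:2302.03627.

\bibitem{JKST19} L.~Jaffke, O.~Kwon, T.~J.~F.~Str{\o}mme, J.~A.~Telle. Mim-width III. Graph powers and generalized distance domination problems. \emph{Theoret. Comput. Sci.} 796, 2019.

\bibitem{KKW16} P.~Kaski, J.~Kohonen, T.~Westerb\"ack. Fast M\"obius inversion in semimodular lattices and ER-labelable posets. \emph{Electron. J. Combin.} 23(3), 2016.

\bibitem{KLP19} I.~Katsikarelis, M.~Lampis, V.~Th.~Paschos. Structural parameters, tight bounds, and approximation for $(k,r)$-center. \emph{Discrete Appl. Math.} 264, 2019.

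\bibitem{KLP22} I.~Katsikarelis, M.~Lampis, V.~Th.~Paschos. Structurally parameterized $d$-scattered set. \emph{Discrete Appl. Math.} 308, 2022. arXiv:1709.02180.

\bibitem{AfterETH} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, M.~Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{Lampis14} M.~Lampis. Parameterized approximation schemes using graph widths. ICALP 2014.

\bibitem{Lampis25} M.~Lampis. The primal pathwidth SETH. SODA 2025. arXiv:2403.07239.

\bibitem{RBR09} J.~M.~M.~van Rooij, H.~L.~Bodlaender, P.~Rossmanith. Dynamic programming on tree decompositions using generalised fast subset convolution. ESA 2009.

\end{thebibliography}

\end{document}
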